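# The irreducible modules of $yx-xy=h(x)$, by taking a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Benkart–Lopes–Ondrus classification of the irreducible modules of $A_h=F\langle x,y\rangle/(yx-xy-h(x))$. Irreducibility of the standard modules is proved once for all characteristics, using the fact that a commutator has trace zero. The proof needs no PI theory, no Azumaya or central simple algebras, and no description of the prime spectrum.

## 1. The theorem and its earlier proofs

Let $F$ be a field, $R=F[x]$, $0\ne h\in R$, and $\delta(r)=hr'$. The algebra $A=A_h$ is the Ore extension $R[y;\delta]$. Thus
$$yr-ry=\delta(r)\quad(r\in R),\qquad A=\bigoplus_{i\ge0}y^iR=\bigoplus_{i\ge0}Ry^i .$$
Degrees and leading terms in $A$ refer to $y$. Note that $ry^n$ and $y^nr$ agree up to terms of lower degree.

Modules are left modules. A *prime* is a monic irreducible polynomial. For a prime $f\in R$ put $K_f=R/(f)$. A module is *$f$-primary* if each of its vectors is killed by a power of $f$. The simple primary modules are the irreducible generalized weight modules of [BLO]. Torsion always means $R$-torsion. In characteristic $p>0$ put
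$$c=\delta^p(x)/h\in R,\qquad z=y^p-yc .$$

The main result of [BLO] is the following classification. It combines Theorem 4.7, Corollary 6.1, Proposition 1.7, Lemma 7.6 and Corollary 7.8 of the arXiv version.

**Theorem A.** *Every simple $A$-module is either torsion-free or $f$-primary for a unique prime $f$.*

1. *If $f\mid h$, the simple $f$-primary modules are the modules $L(f,g)=K_f[y]/(g)$, with $g$ a prime of $K_f[y]$. They are pairwise non-isomorphic, and $\dim L(f,g)=\deg f\deg g$.*

2. *If $f\nmid h$ and $\operatorname{char}F=0$, the infinite-dimensional module $U(f)=A/Af$ is simple. It is the only simple $f$-primary module.*

3. *If $\operatorname{char}F=p>0$, every simple module is finite-dimensional. For $\lambda,\beta\in F$ with $h(\lambda)\neq0$, the module*
$$V(\lambda,\beta)=A/\big(A(x-\lambda)+A(z-\beta)\big)$$
*is simple of dimension $p$. It is the only simple module on which $x^p$ and $z$ act as $\lambda^p$ and $\beta$. If $F$ is algebraically closed, every simple module is a $V(\lambda,\beta)$ or a one-dimensional module $L(x-\lambda,y-\mu)$ with $h(\lambda)=0$.*

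Section 2 proves Theorem A. Section 3 proves the remaining parts of the classification in [BLO]: the explicit actions, the torsion-free modules and the primitive ideals.

### Earlier proofs

Block [Bl] treated differential operator rings over Dedekind domains in characteristic zero. Bavula extended this to general Ore extensions of Dedekind domains [B99] and later treated $A_h$ specifically [B20].

The proof in [BLO] uses three separate minimal-degree computations with the expansion of $ry^n$, in Theorems 4.7 and 7.4 and Lemma 7.6. It imports from [BLO1] the determination of the centre, freeness over the centre and, for primitive ideals, the list of height-one primes. It also uses Quillen's lemma and the theorem that simple modules over affine PI algebras are finite-dimensional.

The shortest treatment of characteristic $p$ that I know is Bavula's [B21, §2], which allows any field. It computes the centre inside the Weyl algebra, localizes, shows that the fibres away from $h^p=0$ are central simple, and classifies the prime ideals. The simple modules are then read off. The underlying Azumaya property is generalized in [AM, Theorem E], where it is credited to Revoy for $h=1$ and to Irving for general $h$.

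### What is new

The contribution is the proof. We treat $U(f)$ and $V(\lambda,\beta)$ as one construction. A trace shows that a nonzero quotient must be infinite-dimensional in characteristic $0$, and of dimension at least $p$ in characteristic $p$. Proper quotients are too small for this, so the modules are simple.

This one step replaces the three computations of [BLO] and the structure theory of [B21]. The action of $x$ on the modules is never computed in proving Theorem A. The only external theorem used there is the commutative weak Nullstellensatz: *a field that is finitely generated as an $F$-algebra is finite-dimensional over $F$.*

The ingredients are classical. For $h=1$ the trace lemma is the familiar obstruction to solving $YX-XY=1$ in matrices. Step 3 is the standard argument for algebras finite over a central subring, and the element $z$ comes from [BLO1]. I have not seen the classification for $A_h$ derived from the trace lemma.

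## 2. Proof of Theorem A

**Trace lemma.** *If $Q$ is a finite-dimensional $A$-module and $hQ=Q$, then $\dim Q$ is zero in $F$.*

*Proof.* The operator $h$ is invertible on $Q$, and $[yh^{-1},x]=\mathrm{id}_Q$. Take traces. ∎

**Step 1. Primary modules.** For $r\in R$ we have $r^2y=(ry-\delta(r))r$. So in any module, the vectors killed by a power of $f$ form a submodule. A module that is not torsion-free has a nonzero vector killed by a prime. This proves the first sentence of the theorem.

**Step 2. Factors of $h$.** Suppose $0\ne r\in R$ and $\delta(r)=rs$ with $s\in R$, as happens whenever $r\mid h$. Then $yr=r(y+s)$ and $ry=(y-s)r$, so
$$rA=Ar. \tag{1}$$
The kernel and image of $r$ on any module are therefore submodules. On a simple module, $r$ is zero or bijective.

In particular, a prime $f\mid h$ kills every simple $f$-primary module. Since $A/Af$ is the commutative polynomial ring $K_f[y]$, part 1 follows.

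**Step 3. Central elements in characteristic $p$.** The element $x^p$ is central because $\delta(x^p)=0$. Also
$$[y^p,x]=(\operatorname{ad}y)^p(x)=hc=[yc,x],$$
so $z$ commutes with $R$. We have $[z,y]=y\delta(c)$, and hence
$$0=[z,h]=[z,[y,x]]=[[z,y],x]=h\delta(c).$$
Thus $\delta(c)=0$ and $z$ is central.

For $0\le i<p$ and $j\geq0$, the element $y^iz^j$ is monic of degree $i+pj$. These elements therefore form a basis of $A$ as a right $R$-module. So $F[x,z]$ is a polynomial ring and
$$A=\bigoplus_{0\le i<p}y^iF[x,z]. \tag{2}$$

By (2), a simple module $M$ is finitely generated over the central subring $Z=F[x^p,z]$. It has a simple $Z$-quotient, so $\mathfrak zM\ne M$ for some maximal ideal $\mathfrak z$ of $Z$. As $\mathfrak zM$ is an $A$-submodule, it is zero. By the Nullstellensatz, $M$ is finite-dimensional, and $Z$ acts by scalars if $F$ is algebraically closed.

**Step 4. Simplicity.** Use the following notation for the two cases.

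| | $C$ | $\mathfrak n$ | $e$ | $L=A/A\mathfrak n$ |
|---|---|---|---|---|
| part 2 | $F[x]$ | $(f)$ | $\infty$ | $U(f)$ |
| part 3 | $F[x,z]$ | $(x-\lambda,\ z-\beta)$ | $p$ | $V(\lambda,\beta)$ |

In both cases $A=\bigoplus_{i<e}y^iC$. Hence $L=\bigoplus_{i<e}y^i(C/\mathfrak n)$ has dimension $e$. Let $u\in L$ be the class of $1$. Since $C=Ch+\mathfrak n$, equation (1) gives
$$L=Ahu=hAu=hL .$$

Let $N\ne0$ be a submodule of $L$. We claim that $\dim L/N<e$. For $e=p$ this is clear. For $e=\infty$ it is division with remainder. Take $0\neq w\in N$, of degree $n$. Multiplying by an element of $R$, we may assume that its leading term is $y^nu$. Then $y^jrw\in N$ has leading term $y^{n+j}ru$ for all $j\ge0$ and $r\in R\setminus(f)$. So $\dim L/N\le n\deg f$.

Since $h(L/N)=L/N$, the trace lemma says that the integer $\dim L/N$ vanishes in $F$. Being less than $e$, it is $0$. Thus $L$ is simple.

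**Step 5. Completeness.** A simple module with a nonzero vector killed by $\mathfrak n$ is a quotient of $L$, hence isomorphic to $L$. As $U(f)$ is $f$-primary by Step 1, part 2 follows.

In characteristic $p$, the central elements $x^p,z$ act on $V(\lambda,\beta)$ as $\lambda^p,\beta$. Conversely, suppose they act on a simple module $M$ as $\lambda^p,\beta$ for some $\lambda,\beta\in F$. By Step 3 this always holds if $F$ is algebraically closed. Then $(x-\lambda)^pM=0$, so some nonzero vector is killed by both $x-\lambda$ and $z-\beta$. If $h(\lambda)\ne0$, then $M\cong V(\lambda,\beta)$. If $h(\lambda)=0$, then $M\cong L(x-\lambda,g)$ by part 1, and $g$ is linear when $F$ is algebraically closed. ∎

## 3. The rest of the classification

### Explicit actions in characteristic $p$

The module $V(\lambda,\beta)$ has basis $v_n=y^nu$ for $0\le n<p$. On $A$, right multiplication by $y$ equals left multiplication by $y$ minus $\operatorname{ad}y$. The binomial theorem and the relation $zu=\beta u$ give
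$$xv_n=\sum_{j=0}^n(-1)^j\binom nj\,\delta^j(x)\big|_{x=\lambda}\,v_{n-j},$$
$$yv_n=v_{n+1}\quad(n<p-1),\qquad yv_{p-1}=c(\lambda)v_1+\beta v_0 .$$

In the case $h(\lambda)=0$ of Step 5, $g$ is a prime factor of $P=y^p-c(\lambda)y-\beta$. Induction using $\delta(rh)=(r'h+rh')h$ gives $\delta^j(x)/h\equiv(h')^{j-1}\pmod h$. So $c(\lambda)=a^{p-1}$ with $a=h'(\lambda)\in F$, and
$$P=\prod_{j\in\mathbb F_p}(y-\mu-ja)$$
for any root $\mu\in\overline F$ of $P$. The roots of a factor in $F[y]$ of degree $0<m<p$ have their sum in $m\mu+F$, which forces $\mu\in F$. Thus either $P$ splits and $\dim M=1$, or $P$ is prime and $M\cong F[y]/(P)$. This recovers all three cases of [BLO, Theorem 7.4].

### Torsion-free modules and primitive ideals

Let $B=F(x)[y;\delta]$ and $\partial=yh^{-1}\in B$. Then $[\partial,x]=1$, and $x,\partial$ generate a copy $W$ of the Weyl algebra. Since $y=\partial h$, we have $A\subseteq W\subseteq B$.

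**Theorem B** ([BLO, Propositions 6.7, 6.12 and 5.3, Corollary 5.5]).

1. *The map $M\mapsto F(x)\otimes_RM$ is a bijection, on isomorphism classes, from simple torsion-free $A$-modules to simple $B$-modules containing a simple $A$-submodule.*

2. *Every simple torsion-free $A$-module extends uniquely to a $W$-module. For a simple torsion-free $W$-module $M$, the following are equivalent:*
   - *(i) $M$ is simple over $A$;*
   - *(ii) $M$ contains a simple $A$-submodule;*
   - *(iii) $hM=M$ and $M$ is Noetherian over $A$.*

3. *The primitive ideals of $A$ are its maximal ideals and, in characteristic $0$, the zero ideal. In characteristic $0$, every simple module other than the $L(f,g)$ is faithful. In any characteristic, $L(f,g)$ has annihilator $Af+A\tilde g$, where $\tilde g\in A$ lifts $g$.*

Parts 1 and 2 are formal, and their proofs are close to those of [Bl] and [BLO]. The proof of part 3 avoids the classification of height-one primes.

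*Proof.* (1) The rule $y(q\otimes m)=q\otimes ym+\delta(q)\otimes m$ makes $F(x)\otimes_RM$ a $B$-module. Clearing denominators shows that every nonzero $A$-submodule meets $M$, and so contains $M$. Hence this $B$-module is simple, and $M$ is its only simple $A$-submodule. Conversely, let $M$ be a simple $A$-submodule of a simple $B$-module $V$. Then $F(x)M\cong F(x)\otimes_RM$ is a nonzero $B$-submodule, so it equals $V$.

(2) By Step 2, $h$ is bijective on any simple $A$-module that it does not kill. Letting $\partial$ act as $yh^{-1}$ then extends the action to $W$. The relation $\partial h=y$ makes the extension unique. It also shows that an $A$-submodule $N$ of a $W$-module is a $W$-submodule whenever $hN=N$. This gives (ii)⇒(i), and (i) clearly implies (ii) and (iii). For (iii)⇒(i) it now suffices to note:

> (∗) If $h$ is bijective on a Noetherian $A$-module, then $hN=N$ for every submodule $N$.

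Indeed, $N\subseteq h^{-1}N\subseteq h^{-2}N\subseteq\cdots$ is a chain of submodules because $hA=Ah$. So $h^{-j}N=h^{-j-1}N$ for some $j$, and we apply $h^{j+1}$.

(3) In characteristic $0$ the ring $W$ is simple, since commutators with $x$ and $\partial$ reduce any nonzero element to a nonzero scalar. A simple $A$-module not killed by $h$ extends to $W$, and is therefore faithful. Such modules exist by Theorem A(2).

All remaining simple modules, in any characteristic, are finite-dimensional by Theorem A. Their annihilators are maximal, by Wedderburn's theorem that a finite-dimensional algebra with a faithful simple module is simple. Maximal ideals are primitive in any ring. The formula for the annihilator follows from $A/Af=K_f[y]$. ∎

## 4. Two complements

The classification of [BLO] is now proved. The same method also gives two statements that go beyond it.

### Arbitrary fields of characteristic $p$

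The following parametrization should be compared with [B21, Theorem 2.4], which uses maximal ideals of the centre.

**Theorem C.** *Let $\operatorname{char}F=p>0$ and $C=F[x,z]$. For each maximal ideal $\mathfrak n$ of $C$ with $h\notin\mathfrak n$, the module $L=A/A\mathfrak n$ is a direct sum of copies of one simple module $S(\mathfrak n)$. Every simple module not killed by $h$ is isomorphic to $S(\mathfrak n)$ for exactly one such $\mathfrak n$. If $F$ is perfect, then $S(\mathfrak n)=L$, of dimension $p\,[C/\mathfrak n:F]$.*

*Proof.* Let $\lambda,\beta$ be the images of $x,z$ in $k=C/\mathfrak n$, a finite extension of $F$. By (2), $L=A\otimes_Ck$ has dimension $p$ over $k$. It is the module $V(\lambda,\beta)$ for the $k$-algebra $k\otimes_FA$, so it is simple over that algebra. If $S\subseteq L$ is a simple $A$-submodule, then $L=\sum_{a\in k^\times}Sa$ and each $Sa$ is isomorphic to $S$. This proves the first claim.

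If $F$ is perfect, then $F[\lambda]=F[\lambda^p]$, so $k=F[\lambda^p,\beta]$. The scalars $\lambda^p,\beta$ act as $x^p,z$ and so preserve $S$. Hence $L=S$.

A simple module not killed by $h$ is finite-dimensional, and $h$ is bijective on it. So it contains a simple $C$-submodule $C/\mathfrak n$ with $h\notin\mathfrak n$. It is then a quotient of $A/A\mathfrak n$, hence isomorphic to $S(\mathfrak n)$.

Finally, for $a\in C$ the element $a^p$ is central, and it acts on $L$ as the scalar $(a+\mathfrak n)^p\in k$. Therefore $\mathfrak n=\{a\in C:a^pS(\mathfrak n)=0\}$, which proves uniqueness. ∎

### Which $B$-modules occur in Theorem B(1)

Let $\operatorname{char}F=0$. We use the standard facts that $A$ is a Noetherian domain and $B$ is a principal left ideal domain. Every simple $B$-module is $V=B/Bb$ with $b$ irreducible. Multiplying on the left by an element of $F(x)^\times$, we may assume
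$$b=b_0+b_1y+\dots+b_ny^n,\qquad b_i\in R,\quad b_n\neq0,\quad \gcd(b_0,\dots,b_n)=1 .$$
For the question of when $V$ contains a simple $A$-submodule, [BLO] refers to Block [Bl, §4], who uses indicial polynomials. The trace lemma answers it directly. No novelty is claimed for the criterion itself.

**Theorem D.** *$V$ contains a simple $A$-submodule if and only if every prime factor of $h$ divides $b_1,\dots,b_n$.*

*Proof.* Put $v=1+Bb$, $I_0=A\cap Bb$ and $N=Av\cong A/I_0$. We show that both conditions are equivalent to $hN=N$, that is, to $fN=N$ for all primes $f\mid h$.

*The condition on $b$.* Let $f\mid h$ be prime, and let a bar denote reduction to $A/fA=K_f[y]$. Then $\bar b\ne0$. Given $a\in I_0$, write $ra=a_1b$ with $a_1\in A$ and $0\ne r\in R$ of least degree. If $f\mid r$, then $\bar a_1=0$ and we could cancel $f$. So $\bar r\ne0$ and $\bar a\in(\bar b)$. Hence $N/fN\cong K_f[y]/(\bar b)$. This is zero exactly when $f$ divides $b_1,\dots,b_n$.

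*A simple submodule $S\subseteq V$ forces $hN=N$.* Since $V=F(x)S$, there is $0\ne r\in R$ of least degree with $rv\in S$. Then $S=Arv\subseteq N$. For a prime $f\mid h$ we have $fS=S$, so $f\nmid r$ by minimality. Both $rv$ and $fv$ lie in the submodule $fN$. Hence $v\in fN$, and $fN=N$.

*If $hN=N$, there is a simple submodule.* For a left ideal $I$ of $A$, let $\ell(I)\subseteq R$ be its ideal of leading coefficients. Choose $I\supsetneq I_0$ with $\ell(I)$ minimal. This is possible because only finitely many ideals of $R$ contain $b_n$.

Let $J$ be a left ideal with $I_0\subsetneq J\subseteq I$. Then $\ell(J)=\ell(I)$. Pick an element of $J$, say of degree $d$, whose leading coefficient generates this ideal. Division by it reduces every element of $I$, modulo $J$, to degree less than $d$. So $I/J$ is finitely generated over $R$. It is torsion because $F(x)Jv=V$, so it is finite-dimensional. By (∗), $h$ is surjective on $I/I_0$, hence on $I/J$. The trace lemma gives $I=J$. Thus $I/I_0$ is simple. ∎

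For $h=1$ the condition is empty. We recover Block's theorem that every simple $B$-module contains a simple module over the Weyl algebra.
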